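# Averaging point sets: the factor 2 is optimal, even in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ sets of $k$ points, the geometric prototype problem asks for a set of $k$ points that minimizes the total squared matching cost to them. This is the Wasserstein barycenter problem with the output restricted to the size of an input. Returning the best input is a 2-approximation.

We prove that a $(2-\varepsilon)$-approximation is NP-hard for every $\varepsilon>0$, even in $\mathbb R^3$ and with a constant number of inputs. The same holds when the $k$ output points may carry arbitrary weights. More generally, for $p$-th power costs with $p\ge2$, the approximation threshold is exactly $2^{p-1}$ in every dimension $d\ge3$. The reduction is deterministic and starts from ordinary Label Cover.

## 1. Introduction

For finitely supported measures $P,Q$ on $\mathbb R^d$ of equal total mass, let
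$$T_p(P,Q)=\min_\gamma\sum_{x,y}\gamma(x,y)\,\|x-y\|_2^p,$$
where $\gamma$ ranges over transport plans from $P$ to $Q$. We identify a multiset with its counting measure. For multisets, $T_p$ is the cost of a cheapest perfect matching. Given $P_1,\dots,P_n$, we want to minimize
$$F(Q)=\frac1n\sum_{i=1}^nT_p(P_i,Q).$$
The main case is $p=2$. We consider two versions.

* **Uniform problem.** The $P_i$ and $Q$ are multisets of $k$ points.
* **Weighted problem.** The $P_i$ and $Q$ are measures of the same total mass, each with at most $k$ atoms.

These are the geometric prototype problem of Ding and Liu [DL18] and its weighted version.

### Previous results (for $p=2$)

**Algorithms.** Ding, Su and Xu [DSX16] showed that a random input is a constant-factor approximation. The best input is a 2-approximation by a standard variance argument (Section 2); see [Lin22] for related algorithms.

The uniform problem is equivalent to multidimensional assignment with squared Euclidean costs. That problem was studied by Bandelt, Crama and Spieksma [BCS94], and by Kuroki and Matsui [KM07], who obtained the ratio $5/2-3/n$. To my knowledge, no ratio below 2 was known for general $n$ and $k$.

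**Hardness.** Ding and Liu proved NP-hardness and excluded an FPTAS in high dimension, and they left low dimension open. Borgwardt and Patterson [BP21] proved that exact optimization is NP-hard in the plane. I know of no earlier result excluding a PTAS in any fixed dimension.

**Neighbouring problems.** Several closely related problems do admit approximation schemes.

* Without a bound on its support, the barycenter can be computed exactly in polynomial time in fixed dimension [AB21]. In general dimension it is NP-hard [AB22] but has a PTAS [WX25].
* The $k$-means problem has a PTAS in fixed dimension [CKM19, FRS19].

The *$k$-sparse barycenter* problem generalizes the weighted problem by allowing inputs with more than $k$ atoms. Cheng, Mo, Song and Ding [CMSD26] recently gave a $(3+\varepsilon)$-approximation for it in fixed dimension. Their matching lower bound is stated for the more general fair $k$-means problem, where groups may overlap, and not for barycenters.

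### New results

**Theorem 1.** *Fix $p>1$, $d\ge3$ and $\varepsilon>0$. The uniform and weighted problems in $\mathbb R^d$ are NP-hard to approximate within $2^{p-1}-\varepsilon$, even when $n$ is a constant depending only on $p$ and $\varepsilon$. For $p\ge2$ this is optimal, because the best input is a $2^{p-1}$-approximation.*

The hardness follows from one gap theorem.

**Theorem 2.** *Fix $p>1$ and $\varepsilon\in(0,1/2)$. There are a constant $n$ and a deterministic polynomial-time reduction from 3SAT with the following properties. It outputs positive integers $k,\kappa,Z$ and multisets $P_1,\dots,P_n$ of $k$ points in $\mathbb Q^3$, each with at most $\kappa$ distinct points.*

* *If the formula is satisfiable, some multiset $Q$ of $k$ points, with at most $\kappa$ distinct points, has $F(Q)\le(2^{-p}+\varepsilon)Z$.*
* *If it is unsatisfiable, then $F(Q)\ge(\frac12-\varepsilon)Z$ for every finitely supported measure $Q$ of mass $k$ that has at most $\kappa$ atoms, or whose atoms all have mass at least $\varepsilon$.*

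For the weighted problem, use $\kappa$ as the bound on the number of atoms. For $d>3$, note that projecting $Q$ onto $\mathbb R^3$ preserves feasibility and does not increase $F$.

For $p=2$, Theorem 2 also shows that the following problems in $\mathbb R^3$ are NP-hard to approximate within $2-\varepsilon$.

1. **The uniform problem with extra output points.** For any constant integer $c$, the algorithm may output $ck$ points of mass $1/c$ and still be compared with the best $k$-point solution.
2. **Multidimensional assignment with squared Euclidean clique costs.** This follows from $\sum_{i<j}\|x_i-x_j\|^2=n\min_q\sum_i\|x_i-q\|^2$. Its threshold is therefore 2.
3. **The $k$-sparse barycenter problem.** Its threshold in each fixed dimension $d\ge3$ lies in $[2,3]$.
4. **Fair $k$-means with a constant number of disjoint groups.** Take the $P_i$ as the groups, allow $\kappa$ clusters, and require equal shares in each cluster. Assignments may be integral or fractional.

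Repeated points are not essential in the uniform problem. Moving each input point by at most $\zeta$ changes $F(Q)^{1/p}$ by at most $k^{1/p}\zeta$, so the points can be made distinct.

### Idea of the proof

When $p>1$, mass can be shifted along a finely sampled curve at almost no cost. Andoni, Naor and Neiman [ANN18] used this to embed snowflaked metrics into Wasserstein space over $\mathbb R^3$. Following their idea, we represent the vertices of a graph by such wires and its edges by gaps of width 1.

An atom of $Q$ in the middle of a gap lowers the cost of crossing it from $1$ to $2^{1-p}$. Choosing $Q$ thus becomes a network design problem: discount a limited number of edges so as to help many different flows at once.

The main work is to prove that it is NP-hard to distinguish between discounting almost all of the flow and discounting almost none of it. Our network contains many copies of a fixed, locally sparse covering graph of a hypercube. The copies are indexed by Label Cover labels, and each input drives flow in its own direction through the cube.

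A sparse set of discounted edges in a copy is nearly a forest, and its long paths are rarely aligned with a random direction. Useful discounts must therefore be dense in a copy, which commits the solution to a label. The flow has to cross many copies, so these labels must be consistent.

## 2. The upper bound

Let $p\ge2$. For vectors $v_1,\dots,v_n$ in a Hilbert space,
$$\frac1{n^2}\sum_{i,j}\|v_i-v_j\|^p\le\frac{2^{p-1}}n\sum_i\|v_i\|^p.\tag{1}$$
For $p=2$, expand the squares. This shows that $(v_i)\mapsto(v_i-v_j)$ has norm at most $\sqrt2$ between the normalized $L^2$ spaces. Its norm between the $L^\infty$ spaces is at most 2. Vector-valued Riesz–Thorin interpolation gives (1).

Given any $Q$, glue optimal plans from $Q$ to the $P_i$ into a measure on tuples $(q,x_1,\dots,x_n)$. Integrating (1) with $v_i=x_i-q$ gives
$$\frac1n\sum_jF(P_j)\le2^{p-1}F(Q).$$
This proves the upper bound in Theorem 1.

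## 3. A network problem

Let $G$ be a connected graph. A *demand* is a function $b:V(G)\to\mathbb R$ with sum zero. For a flow $g$, let $\operatorname{div}g(v)$ be the outflow minus the inflow at $v$. Let $\|g\|_1$ be the sum of the absolute flow values over the edges.

Fix $\theta\in(0,1)$ and let $m:E(G)\to\mathbb R_{\ge0}$. Replace each edge $e$ by two parallel copies:

* an *ordinary* copy, with price 1 and unlimited capacity;
* a *cheap* copy, with price $\theta$ and capacity $m_e$, shared between the two directions.

Let $\operatorname{cost}_m(b)$ be the minimum price of a flow with divergence $b$ in this network.

**Theorem 3.** *Fix $\theta,\varepsilon\in(0,1)$ and $C\ge1$. There are an even integer $r$ and a deterministic polynomial-time reduction from 3SAT with the following properties. It outputs a connected simple graph $G$, a positive integer $Z\le|E(G)|$, and demands $b_s$ for $s\in\{\pm1\}^r$. Each $b_s(v)$ is an even integer in $[-r,r]$, and $b_{-s}=-b_s$.*

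* **Completeness.** *If the formula is satisfiable, $G$ has an $r$-regular subgraph $H$ with $Z$ edges such that, for every $s$,*
$$b_s=\operatorname{div}(h_s+g_s),\qquad\|g_s\|_1\le\varepsilon Z,$$
*where $h_s$ is the unit flow along some orientation of $H$ and $g_s$ is a flow in $G$.*
* **Soundness.** *If the formula is unsatisfiable, then every $m$ with $\sum_em_e\le CZ$ and $|\operatorname{supp}m|\le CZ$ satisfies*
$$\mathbb E_s\operatorname{cost}_m(b_s)\ge(1-\varepsilon)Z,$$
*where $s$ is uniform.*

Section 4 deduces Theorem 2 from Theorem 3. Sections 5 and 6 prove Theorem 3.

## 4. From networks to $\mathbb R^3$

Choose $\lambda\in(0,1)$ with $(1-\lambda)^p\ge1-\varepsilon$. Apply Theorem 3 with the given $\varepsilon$ and with
$$\theta=2^{1-p},\qquad C=\frac1{\varepsilon\lambda^p}.$$

### The point sets

Number the vertices and the edges of $G$ from 1, and put $K=|V(G)|+3$. The *wire* of a vertex $v$ contains the *spine*
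$$\{Kv\}\times[0,K|E(G)|]\times\{0\}.$$
For the edge numbered $e$, with endpoints $u<v$, add:

* the *post* $\{(Ku,Ke)\}\times[0,K]$ to the wire of $u$;
* the *post* $\{(Kv,Ke)\}\times[0,K]$ to the wire of $v$;
* the *beam* $[Ku,Kv-1]\times\{(Ke,K)\}$ to the wire of $u$.

The segment from $(Kv-1,Ke,K)$ to $(Kv,Ke,K)$ is the *gap* of $e$. Each wire is a tree. Comparing coordinates gives the following property.

> **(Sep)** Points on different wires are at distance at least 1. If their distance is less than $K$, they lie on the beam and a post of a single edge, which joins the two wires' vertices.

Let $A$ be the total length of the wires. Choose polynomially bounded integers $T$ and $R$ with
$$T\ge1/\lambda,\qquad T^{p-1}\ge6A/\varepsilon,\qquad R\ge r+3Z(3T)^p.$$
Let $X_v$ be the set of points of $\frac1T\mathbb Z^3$ on the wire of $v$, and let $X=\bigcup_vX_v$. We call these points *sites*. Fix one site $o_v\in X_v$ for each $v$.

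The $n=2^r$ inputs are
$$P_s=R\sum_{x\in X}\delta_x+\frac12\sum_vb_s(v)\,\delta_{o_v}.$$
They are multisets of $k=R|X|$ points. Put $\kappa=|X|+Z$.

### The satisfiable case

Let $q_e$ be the midpoint of the gap of $e$, and set
$$Q=R\sum_{x\in X}\delta_x-\frac r2\sum_{v\in V(H)}\delta_{o_v}+\sum_{e\in E(H)}\delta_{q_e}.$$
This is a multiset of $k$ points, with at most $\kappa$ distinct points. We transport it to $P_s$ as follows.

First send each $q_e$ to the end of its gap that belongs to the tail of $e$ under $h_s$. This costs $2^{-p}Z$. Wire $v$ now has mass $R|X_v|+\frac12\operatorname{div}h_s(v)$.

Next send the flow $-g_s/2$ across the gaps. This costs at most $\varepsilon Z/2$ and gives every wire its correct total mass.

The remaining discrepancy sums to zero on each wire. Since $\|b_s\|_1\le2Z+2\|g_s\|_1\le4Z$, its total absolute value is at most
$$2Z+\|g_s\|_1+\tfrac12\|b_s\|_1\le5Z.$$
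Route it inside the wires along simple paths of consecutive sites. These paths have total weight at most $5Z/2$.

In the gap flow and the wire flow together, the outflow of a site is at most $3Z$. This is less than its mass in $Q$. So both flows can be realized by one transport plan, in which each site sends its outflow directly to its neighbours from its own initial mass. There are $AT$ pairs of consecutive sites, so the moves inside wires cost at most $3Z\cdot AT\cdot T^{-p}\le\varepsilon Z/2$. Hence $F(Q)\le(2^{-p}+\varepsilon)Z$.

### The unsatisfiable case

Let $Q$ be as in Theorem 2. We may assume $F(Q)<Z$. Say that an atom $q$ *serves* the edge $uv$ if
$$\operatorname{dist}(q,X)>\lambda,\qquad\operatorname{dist}(q,X_u)<1,\qquad\operatorname{dist}(q,X_v)<1.$$
By (Sep), an atom serving the edge numbered $e$ has second coordinate within 1 of $Ke$. So each atom serves at most one edge. Let $m_e$ be the total mass of the atoms serving $e$.

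Each unit of serving mass costs at least $\lambda^p$ against every input. Thus $\sum_em_e\le Z/\lambda^p\le CZ$. We also have $|\operatorname{supp}m|\le CZ$, for the following reasons.

* If all atoms have mass at least $\varepsilon$, at most $Z/(\varepsilon\lambda^p)=CZ$ of them serve an edge.
* Suppose $Q$ has at most $\kappa$ atoms. Every site has an atom within distance $1/(3T)$, since otherwise $F(Q)\ge(R-r)(3T)^{-p}\ge Z$. These $|X|$ atoms are distinct and serve no edge. At most $Z$ atoms remain.

Fix $s$, and glue optimal plans from $P_s$ to $Q$ and from $Q$ to $P_{-s}$. This gives a measure on triples $(x,q,x')$, where a triple costs $\|x-q\|^p+\|q-x'\|^p$ per unit of mass. If $x\in X_u$ and $x'\in X_v$ with $u\ne v$, route its mass from $u$ to $v$ in the network as follows.

* **If $uv$ is an edge served by $q$,** use the cheap copy. The triple costs at least $2^{1-p}\|x-x'\|^p\ge\theta$.
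* **If $uv$ is an edge not served by $q$,** use the ordinary copy. Either one of $\|x-q\|,\|q-x'\|$ is at least 1, or $q$ is within $\lambda$ of some wire. In the second case (Sep) shows that one of these distances is at least $1-\lambda$. So the triple costs at least $1-\varepsilon$.
* **If $uv$ is not an edge,** use a shortest path of ordinary copies. The triple costs at least $2(K/2)^p\ge K$, which exceeds the length of this path.

The resulting flow respects the capacities. Its divergence at $v$ is $P_s(X_v)-P_{-s}(X_v)=b_s(v)$. Therefore
$$T_p(P_s,Q)+T_p(Q,P_{-s})\ge(1-\varepsilon)\operatorname{cost}_m(b_s).$$
Averaging over $s$ gives $2F(Q)\ge(1-\varepsilon)^2Z\ge(1-2\varepsilon)Z$. This proves Theorem 2, given Theorem 3. ∎

## 5. Construction of the network

### 5.1 Label Cover

A Label Cover instance consists of a bipartite graph on $U=U_0\cup U_1$, an alphabet $\Sigma$, and a map $f_e:\Sigma\to\Sigma$ for each edge $e$. Labels $a$ at $u\in U_0$ and $a'$ at $v\in U_1$ *satisfy* $e=uv$ if $f_e(a)=a'$. The *value* of the instance is the largest fraction of edges satisfied by a labeling.

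We use the following standard consequence of the PCP theorem and parallel repetition [AS98, ALMSS98, Raz98, Fei98].

> For every $\eta>0$ there are constants $\Delta,|\Sigma|$ and a polynomial-time reduction from 3SAT to Label Cover on $\Delta$-regular bipartite graphs. Satisfiable formulas give value 1, and unsatisfiable formulas give value at most $\eta$.

The usual statement has constant degrees $d_0,d_1$ on the two sides. To make the graph regular, take $d_i$ copies of each vertex of $U_i$ and join all copies of adjacent vertices. This preserves the value.

Properly colour the edges with $\Delta$ colours, using König's theorem. Write $u^h$ for the neighbour of $u$ along colour $h$. For $x\in U^J$ and $\omega=(j,h)\in[J]\times[\Delta]$, let $x^\omega$ be $x$ with $x_j$ replaced by $x_j^h$. Then $(x^\omega)^\omega=x$. We call $\omega$ a *name* and $j$ its *slot*.

### 5.2 A constant-size template

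A *template* consists of the following data.

* A set $Y=\{\pm1\}^r\times[M]$. We write $z(y)$ for the first component of $y$.
* Involutions $\sigma_1,\dots,\sigma_r,\sigma_*$ of $Y$. The vector $z(\sigma_iy)$ is $z(y)$ with coordinate $i$ flipped, and $z(\sigma_*y)=-z(y)$.
* A name $\omega(y)=\omega(\sigma_*y)\in[J]\times[\Delta]$ for each pair $\{y,\sigma_*y\}$.

Let $\Gamma$ be the simple $r$-regular graph on $Y$ with edges $\{y,\sigma_iy\}$ for $i\in[r]$.

Let $\mathbb T$ be the tree whose nodes are the words of length at most $L$ over $\{1,\dots,r,*\}$ with no two consecutive letters equal. Its root is the empty word, and each edge is marked by the letter it appends. Let $\tau$ be its number of nodes.

A *pattern* assigns a name to every $*$-edge of $\mathbb T$. For $y\in Y$ and a node $\alpha$, obtain $y_\alpha$ from $y$ by applying the involutions listed in $\alpha$, in order. The *pattern of $y$* assigns $\omega(y_\alpha)$ to the $*$-edge at $\alpha$. Both ends of that edge give the same name.

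**Lemma 4.** *Let $r\ge2$ and $\beta\in(0,1)$, and put $\delta_0=2^{-r}(\mathrm e\,4^{r+1})^{-1/\beta}$. For all $L,J,\Delta$ there is a template such that:*

1. *every $S\subseteq Y$ with $|S|\le\delta_0|Y|$ spans at most $(1+\beta)|S|$ edges of $\Gamma$;*
2. *the pattern of a uniformly random $y$ is within total variation distance $\beta$ of a uniformly random pattern.*

*Proof.* We use a random lift [AL02]. Define each involution by independent uniform perfect matchings between the relevant fibres $\{z\}\times[M]$. Choose the names independently and uniformly.

For (1), fix $S$ of size $u\le\delta_0|Y|$; in particular $u\le M$. Every edge of $\Gamma$ has exactly one endpoint $y$ for which $z(y)$ has an even number of minus signs. If $S$ violates (1), there are therefore $\lceil(1+\beta)u\rceil$ pairs $(y,i)$ with $y\in S$ of this parity and $\sigma_iy\in S$.

There are at most $2^{ru}$ choices for this set of pairs. Each succeeds with probability at most $(u/M)^{(1+\beta)u}$. There are at most $(\mathrm e\,2^rM/u)^u$ choices of $S$. So (1) fails with probability at most
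$$\sum_{1\le u\le\delta_0|Y|}\bigl(\mathrm e\,4^r(u/M)^\beta\bigr)^u\le\sum_{u\ge1}4^{-u}=\frac13.$$

For (2), let $M\to\infty$ with the other parameters fixed. Choose independent uniform $y,y'$ and expose the matchings from them one edge at a time. With probability $1-O(1/M)$, the $2\tau$ elements $y_\alpha,y'_\alpha$ are all distinct. On this event the two patterns are independent and uniform.

Hence the frequency in $Y$ of any fixed pattern has mean within $O(1/M)$ of its uniform probability, and variance $O(1/M)$. The number of patterns does not depend on $M$, so (2) holds with probability tending to 1. ∎

It is essential that $\delta_0$ does not depend on $J$ or $\Delta$.

### 5.3 Constants

Given $\theta,\varepsilon,C$, choose the following in order.

1. $t=\lceil2C/(\theta^2\varepsilon)\rceil$ and $\ell=\lceil2t/\theta\rceil$.
2. An even $r\ge(2\ell/\varepsilon)^2$, and $\ell'=\lceil r/\theta\rceil$. Then $\theta\ell\ge2t$ and $\theta\ell'\ge r\ge2t$.
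3. $N=\lceil4r\ell'/\varepsilon\rceil$ and $L=\lceil rN/\theta\rceil$. This fixes $\mathbb T$ and $\tau$.
4. $\beta=\varepsilon/\bigl(4rN(5+Cr)\tau^3\bigr)$, and $\delta=\delta_0/(2\tau)$ with $\delta_0$ as in Lemma 4.
5. $D=\lceil CrN^r/(\delta\beta)\rceil$ and $\eta=\beta/D^2$. This fixes $\Delta$ and $\Sigma$.
6. $J=\lceil\tau^2/\beta\rceil$, and a template as in Lemma 4.

None of these depends on the formula. The template can be built into the reduction.

### 5.4 The graph and the demands

We first define a *base graph* $B$, in the style of a replacement product [RVW02]. Its vertices are the triples
$$w=(c,x,y)\in[N]^r\times U^J\times Y.$$
We call $c$ the *cell* of $w$, and write $z(w)=z(y)$.

For each $i\in[r]$, a *cube edge* with letter $i$ joins $w$ to $(c,x,\sigma_iy)$. If $c+z(y)\in[N]^r$, an edge with letter $*$ joins $w$ to
$$w^*=\bigl(c+z(y),\ x^{\omega(y)},\ \sigma_*y\bigr).$$
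Note that $(w^*)^*=w$. If $c+z(y)\notin[N]^r$, we call $w$ a *boundary vertex*. At most an $r/N$ fraction of the vertices are boundary vertices.

Let $n_B=|V(B)|$, and let $Z=rn_B/2$ be the number of cube edges.

The graph $G$ has three kinds of parts.

* **Sheets.** There is a vertex $(w,a)$ for each $w\in V(B)$ and each label tuple $a\in\Sigma^J$. For every cube edge $ww'$, join $(w,a)$ to $(w',a)$. The vertices with fixed $(c,x,a)$ form a copy of $\Gamma$, called a *sheet*.
* **Links.** Consider a $*$-edge $ww^*$, where $w=(c,x,y)$ and $\omega(y)=(j,h)$. Join $(w,a)$ to $(w^*,a')$ by a new path of length $\ell$ whenever $a$ and $a'$ agree outside slot $j$, and the labels $a_j$ at $x_j$ and $a'_j$ at $x_j^h$ satisfy their Label Cover edge.
* **Terminals and leads.** For each boundary vertex $w$, add a *terminal* $\hat w$. Join it to every $(w,a)$ by a new path of length $\ell'$, called a *lead*.

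If necessary, make $G$ connected by adding new paths of length $L+1$ between sheet vertices. The graph is simple and has polynomial size.

Set $b_s(\hat w)=\langle s,z(w)\rangle$ at terminals, and $b_s=0$ elsewhere. These values are even integers in $[-r,r]$, and $b_{-s}=-b_s$.

Define the *height* of a base vertex by
$$\varphi_s(c,x,y)=\langle s,\ c+z(y)/2\rangle.$$
Give $(w,a)$ and $\hat w$ the height of $w$. Height changes by exactly 1 across a cube edge, and $\varphi_s(w^*)=\varphi_s(w)$. So the two ends of any link or lead have equal height. Any two heights differ by at most $rN$.

Send one unit downhill along every cube edge of $B$. This flow has divergence $\langle s,z(w)\rangle$ at $w$. Therefore
$$\sum_w\langle s,z(w)\rangle=0,\qquad\sum_w\langle s,z(w)\rangle\,\varphi_s(w)=Z.$$
In both sums the terms of $w$ and $w^*$ cancel, which leaves only the boundary vertices. Thus
$$\sum_{\hat w}b_s(\hat w)=0,\qquad\sum_{\hat w}b_s(\hat w)\,\varphi_s(\hat w)=Z.\tag{2}$$

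### 5.5 Completeness

Take a labeling that satisfies every edge. For $x\in U^J$, let $a(x)$ be the tuple of labels of its coordinates. Let $H$ be the union of the sheets $(c,x,a(x))$. It is $r$-regular and has $Z$ edges. It contains exactly one vertex over each base vertex, and its vertices over $w$ and $w^*$ are joined by a link.

Let $h_s$ be the downhill unit flow on $H$. Let $g_s$ deliver the signed amount $\langle s,z(w)\rangle$ to the vertex of $H$ over $w$. It does so through the link from $w^*$, or through the lead from $\hat w$ if $w$ is a boundary vertex. The requirements at the two ends of a link agree, because $z(w^*)=-z(w)$. Then $\operatorname{div}(h_s+g_s)=b_s$.

Since $\mathbb E_z|\langle s,z\rangle|\le\sqrt r$,
$$\|g_s\|_1\le\ell\,\frac{n_B\sqrt r}2+\ell'\,r\,\frac{rn_B}N=\Bigl(\frac\ell{\sqrt r}+\frac{2r\ell'}N\Bigr)Z\le\varepsilon Z.$$

## 6. Soundness

Assume that the Label Cover value is at most $\eta$. Fix $m$ with $\sum_em_e\le CZ$ and $|\operatorname{supp}m|\le CZ$. Call an edge *supported* if $m_e>0$. A sheet is *heavy* if it has more than $\delta|Y|$ supported edges, and *light* otherwise.

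### 6.1 Nearby heavy sheets are rarely consistent

For $x\in U^J$, define the list
$$\Lambda(x)=\{a:\ \text{the sheet }(c,x,a)\text{ is heavy for some }c\}.$$
There are at most $CZ/(\delta|Y|)=CrN^r|U|^J/(2\delta)$ heavy sheets. By Markov's inequality,
$$\Pr_x\bigl[\,|\Lambda(x)|>D\,\bigr]\le\beta.\tag{3}$$

Given $x$, a pattern $\rho$ and a node $\alpha$ of $\mathbb T$, define $x_\alpha$ by applying to $x$, in order, the names of the $*$-edges on the path from the root to $\alpha$. Call $(x,\rho)$ *separating* if both of the following hold.

* **(a)** The $*$-edges of $\mathbb T$ have distinct slots.
* **(b)** Whenever the tree path between nodes $\alpha,\alpha'$ contains a $*$-edge with slot $j$, there are no $a\in\Lambda(x_\alpha)$ and $a'\in\Lambda(x_{\alpha'})$ such that $a_j,a'_j$ satisfy the Label Cover edge between $(x_\alpha)_j$ and $(x_{\alpha'})_j$.

Under (a), the two Label Cover vertices in (b) are indeed adjacent.

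**Lemma 5.** *For independent uniform $x$ and $\rho$, the pair $(x,\rho)$ fails to be separating with probability at most $4\tau^3\beta$.*

*Proof.* Condition (a) fails with probability at most $\tau^2/J\le\beta$. Condition on any choice of distinct slots. Fix $\alpha,\alpha'$ and a $*$-edge $g$ between them, with slot $j$. There are at most $\tau^3$ such triples.

Each of $x_\alpha$ and $x_{\alpha'}$ is uniform. By (3), the probability that one of their lists has more than $D$ elements is at most $2\beta$. Replace all lists with more than $D$ elements by empty lists.

Condition further on all coordinates of $x$ except $x_j$, and on all colours except that of $g$. The coordinates of $x_\alpha$ and $x_{\alpha'}$ outside slot $j$ are now fixed. The pair $u=(x_\alpha)_j$, $v=(x_{\alpha'})_j$ is a uniformly random oriented Label Cover edge. So the first list depends only on $u$, and the second only on $v$.

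Finally, condition on the side of the bipartition that contains $u$. Label each vertex on that side by the $j$-th entry of a random member of its first list. Label the other side in the same way from the second lists. Use arbitrary labels when a list is empty. Every edge at which these lists violate (b) is satisfied with probability at least $D^{-2}$. Such edges therefore form a fraction at most $D^2\eta=\beta$.

The total failure probability is at most $\beta+3\tau^3\beta\le4\tau^3\beta$. ∎

### 6.2 The structure of light sheets

In a light sheet, let $S$ be the set of vertices within distance $L$, inside the sheet, of an endpoint of a supported edge. Then $|S|$ is at most $2\tau$ times the number of supported edges of the sheet. In particular, $|S|\le\delta_0|Y|$.

In each component of the subgraph induced by $S$, *keep* a spanning tree and, if there is one, one further edge. Call the other edges of the component *exceptional*. Applying Lemma 4(1) to each component shows that the sheet has at most $\beta|S|$ exceptional edges. So all light sheets together have at most $2\tau\beta CZ$ exceptional edges.

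Orient the kept edges so that every vertex has out-degree at most 1. This is possible because each kept component has at most one cycle. For a kept edge $e$, let $\gamma_e$ be the directed walk of $t$ edges that starts with $e$, if such a walk exists. It is unique, and it does not depend on $s$.

Call $e$ *$s$-steep* if $\gamma_e$ exists and the heights of its two ends differ by more than $\theta t$. This height difference equals $\langle s,z-z'\rangle/2$, where $z$ and $z'$ differ in at most $t$ coordinates. For uniform $s$ it has mean zero and variance at most $t$. By Chebyshev's inequality, $e$ is $s$-steep with probability at most $1/(\theta^2t)$. Hence
$$\mathbb E_s\sum_{e\ s\text{-steep}}m_e\le\frac{CZ}{\theta^2t}\le\frac{\varepsilon Z}2.\tag{4}$$

### 6.3 The price of a path

Call a base vertex $w=(c,x,y)$ *good* if both of the following hold.

* The pair consisting of $x$ and the pattern of $y$ is separating.
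* No walk of length at most $L$ from $w$ in $B$ uses the projection of an exceptional edge.

By Lemmas 4(2) and 5, the first condition fails for at most $5\tau^3\beta n_B$ vertices. Each exceptional edge makes the second condition fail for at most $\tau$ vertices, so it fails for at most $2\tau^2\beta CZ=Cr\tau^2\beta n_B$ vertices. Thus
$$\#\{w\text{ not good}\}\le(5+Cr)\tau^3\beta\,n_B=\frac{\varepsilon Z}{2r^2N}.\tag{5}$$

Fix $s$. From now on a path specifies, for each of its edges, whether it uses the ordinary or the cheap copy. It uses cheap copies only of supported edges. For a path $\pi$, define:

* $\operatorname{price}(\pi)$, the total price of its edges;
* $\operatorname{drop}(\pi)$, its initial height minus its final height;
* $\operatorname{steep}(\pi)$, the number of cheap copies of $s$-steep edges that it uses.

**Lemma 6.** *Let $\pi$ be a simple path of at most $L$ edges inside a light sheet, using no exceptional edge. Then*
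$$\operatorname{price}(\pi)\ge\operatorname{drop}(\pi)-\operatorname{steep}(\pi)-2t.$$

*Proof.* If $\pi$ uses no cheap copy, its price is its length, which is at least its drop. Otherwise $\pi$ lies in $S$ and uses only kept edges.

The path cannot traverse one edge against its orientation and the next edge along its orientation, since their common vertex would have out-degree 2. So $\pi$ consists of a directed path followed by the reverse of a directed path. Either part may be empty.

Scan each of these two directed paths in the direction of its orientation. While at least $t$ edges remain, consider the next edge $e$.

* If $e$ is used as an ordinary copy, its price pays for its height change. Advance by one edge.
* If $e$ is used as a cheap copy and is $s$-steep, charge its height change to $\operatorname{steep}(\pi)$. Advance by one edge.
* Otherwise the next $t$ edges form $\gamma_e$, and $e$ is not $s$-steep. Their net height change has absolute value at most $\theta t$, while their price is at least $\theta t$. Advance by $t$ edges.

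In each of the two scans, the leftover edges change the height by less than $t$. ∎

**Lemma 7.** *Let $\pi$ be a simple path from a terminal $\hat w$ to another terminal, where $w$ is good. Then*
$$\operatorname{price}(\pi)\ge\operatorname{drop}(\pi)-\operatorname{steep}(\pi).$$

*Proof.* If $\pi$ has more than $L$ edges, its price is at least $\theta L\ge rN\ge\operatorname{drop}(\pi)$. So assume that it has at most $L$ edges. It then avoids the paths added for connectivity, and it traverses in full every link or lead that it enters.

Project $\pi$ to $B$, mapping links to $*$-edges and contracting leads. This gives a walk of length at most $L$ from $w=(c,x,y)$. Since $w$ is good, $\pi$ uses no exceptional edge.

The letters of the projected walk trace a walk from the root of $\mathbb T$. Repeating a letter undoes the previous step, both in $B$ and in $\mathbb T$. So whenever the tree walk is at a node $\alpha$, the base vertex is $(c_\alpha,x_\alpha,y_\alpha)$. Here $x_\alpha$ is defined by the pattern of $y$, and the cell $c_\alpha$ depends only on $\alpha$ and changes only across $*$-edges.

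Cut $\pi$ at every terminal it visits. All three quantities in the lemma are additive, so it suffices to treat one piece. A piece consists of an initial lead, a sequence of *visits* to sheets separated by links, and a final lead. A visit may be a single vertex.

*Claim: all heavy sheets visited by one piece have the same cell.*

Take two vertices of the piece that lie in heavy sheets. Let $\alpha,\alpha'$ be their tree nodes, and let $a\in\Lambda(x_\alpha)$ and $a'\in\Lambda(x_{\alpha'})$ be their label tuples. Suppose their cells differ. Then the tree path from $\alpha$ to $\alpha'$ contains a $*$-edge $g$. Let $j$ be its slot.

By (a), no other $*$-edge of $\mathbb T$ has slot $j$. So along the piece, the Label Cover vertex and the label in slot $j$ change only when the tree walk crosses $g$. The Label Cover vertex alternates between the endpoints $u\in U_0$ and $v\in U_1$ of a single edge $e$.

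Consider the quantity that equals $f_e$ of the current label in slot $j$ when that slot holds $u$, and equals the label itself when the slot holds $v$. By the definition of links, this quantity is constant along the piece. Since $\alpha$ and $\alpha'$ lie on opposite sides of $g$, the labels $a_j,a'_j$ satisfy $e$. This contradicts (b), and the claim follows.

If the piece visits a heavy sheet, let its *core* be the subpath from the start of its first heavy visit to the end of its last heavy visit. By the claim, the ends of the core lie in the same cell, so the core has drop at most $r$. The final lead has drop zero and price at least $\theta\ell'\ge r$. It pays for the core.

Every visit outside the core is to a light sheet. It is immediately preceded by its own link, or by the initial lead, which has drop zero and price at least $2t$. This pays for the loss of $2t$ in Lemma 6. All remaining parts of the piece have drop zero and nonnegative price. Summing proves the lemma. ∎

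### 6.4 Proof of soundness

Fix $s$ and take an optimal flow for $\operatorname{cost}_m(b_s)$. Decompose it into simple paths and cycles, and discard the cycles. We obtain paths $\pi$ with weights $\mu_\pi>0$, running from terminals of positive demand to terminals of negative demand. The total weight starting at any one terminal is at most $r$.

By (2) and the capacity constraints,
$$\sum_\pi\mu_\pi\operatorname{drop}(\pi)=Z,\qquad\sum_\pi\mu_\pi\operatorname{steep}(\pi)\le\sum_{e\ s\text{-steep}}m_e.$$

Every path has drop at most $rN$. By (5), the paths that start at terminals $\hat w$ with $w$ not good contribute at most
$$\frac{\varepsilon Z}{2r^2N}\cdot r\cdot rN=\frac{\varepsilon Z}2$$
to the first sum. Applying Lemma 7 to all other paths gives
$$\operatorname{cost}_m(b_s)\ge Z-\frac{\varepsilon Z}2-\sum_{e\ s\text{-steep}}m_e.$$
Averaging over $s$ and using (4) yields $\mathbb E_s\operatorname{cost}_m(b_s)\ge(1-\varepsilon)Z$. This proves Theorem 3, and with it Theorems 2 and 1. ∎

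## 7. What remains open

The third dimension is used to keep the wires disjoint. On the line the uniform problem is solved by sorting, so the plane is the only dimension in which its threshold for $p=2$ remains undetermined.

The results above also leave open the exact threshold for $1<p<2$, and the gap between 2 and 3 for $k$-sparse barycenters whose inputs have more than $k$ atoms. The reduction does not cover the special instances arising in ensemble clustering, where each input consists of the indicator vectors of a partition.
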